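\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spec}{spec}

\begin{document}
\title{Multigrid preconditioners need order $k$ iterations\\ for the indefinite Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that multigrid cannot give $k$-robust convergence for the indefinite Helmholtz equation, and we find the rate at which the iteration count must grow. The result covers every fixed linear V-cycle with bounded stencils and boundedly many unknowns per coarse cell, whatever its smoothers, transfer operators and coarse operators. With absorption $\delta$ on the infinite grid, GMRES needs at least $ck/\delta$ iterations. With $\delta=0$ on a bounded domain, the multigrid iteration needs at least $ck/\log k$ steps, and so does GMRES after a perturbation of the preconditioned matrix whose relative size is any prescribed negative power of $k$. These bounds are attained up to the logarithm. In particular, the $\mathcal O(k)$ inner iterations of shifted HSS solvers cannot be reduced by a better cycle of this kind or by Krylov acceleration. Cycles that vary between iterations obey a weaker bound, $ck^{1-1/d}$ in dimension $d$, which is attained when $d=2$.
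\end{abstract}

\section{Introduction}

This article concerns iterative solvers for the indefinite Helmholtz equation
\begin{equation}\label{eq:helm}
(\delta-ik)^2u-\nabla^2u=f
\end{equation}
in a domain $\Omega\subset\mathbb R^d$, $d\ge2$, with wavenumber $k>0$ and absorption $\delta\ge0$. The usual model problem has $\delta=0$ and the impedance condition $\partial u/\partial n+(\delta-ik)u=0$ on $\partial\Omega$. The boundary condition plays no part in our lower bounds.

A multigrid method for \eqref{eq:helm} whose iteration count is independent of $k$ has been sought for decades; see the survey \cite{EG}. Proposals include ray corrections \cite{BL}, Krylov smoothers \cite{EEO}, complex shifts \cite{EOV}, dispersion matched coarse operators \cite{SAB}, modified transfer operators \cite{DV}, and carefully designed hierarchies of few grids \cite{FWZ,YT}. There are proofs of $k$-robustness for two level methods whose coarse space resolves the waves and whose coarse problem is solved exactly \cite{FGLW,GS}. That coarse problem is again a large Helmholtz problem. Methods built from local operations alone typically show iteration counts proportional to $k$ \cite{EOV,XYGGZ}.

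The existing theory explains this for particular components. Gander, Graham and Spence \cite{GGS} showed that the operator with $\delta=\mathcal O(1)$ is a good preconditioner for the operator with $\delta=0$. Cocquet and Gander \cite{CG} showed that classical multigrid needs $\delta$ to be of order $k$. Cotter, Hope-Collins and Knook \cite{CHK} joined these two regimes with $\mathcal O(k)$ Hermitian Skew-Hermitian Splitting (HSS) steps, each of which they approximate by multigrid. None of this excludes the possibility that better smoothers, transfer operators or coarse operators remove the factor $k$.

Here we exclude it. We allow a cycle to have arbitrary coefficients, which may depend on position, on $k$ and on the domain, and we restrict only its pattern of connections. The class contains all V-cycles with bounded stencils on quasi-uniform hierarchies. With a bounded number of points per wavelength it also contains F-cycles, and W-cycles when $d\ge3$. Direct solves are allowed on grids that are too coarse for the waves. For every such cycle we prove the following.
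\begin{enumerate}
\item On the infinite grid, which is the setting of local Fourier analysis, the worst case GMRES residual after $n$ iterations is at least $\exp(-Cn\delta/k)$ (Theorem~\ref{thm:shifted}).
\item On a bounded domain with $\delta=0$, GMRES needs $ck/\log k$ iterations for some matrix within relative distance $k^{-a}$ of the preconditioned matrix, for any fixed $a$ (Theorem~\ref{thm:bounded} and Corollary~\ref{cor:bounded}). The multigrid iteration itself needs as many steps with no perturbation (Proposition~\ref{prop:richardson}).
\end{enumerate}
We are not aware of an earlier lower bound of order $k$ that holds for arbitrary multigrid components.

It is known that the Helmholtz Green's function has numerical rank of order at least $k^{d-1}$ between separated regions \cite{EZ}. One can compare this rank with the amount of data that the coarse grids can carry, as Miller and Stout \cite{MS} did for pyramid computers. This gives only $k^{1-1/d}$ iterations (Theorem~\ref{thm:varying}), because a coarse grid can carry different data in each iteration. For $d=2$ we show that the smaller exponent really is attained when the cycle may vary.

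To reach the exponent $1$ we must therefore use the fact that the same cycle is repeated. We do this through a minor of the resolvent of the preconditioned matrix, of size about $k^{d-1}$, which describes transmission across a fixed distance. The minor is not small at the origin, because waves propagate. It vanishes to order about $k^d$ at infinity, because most of the waves have to cross on the fine grids. The maximum principle then bounds the degree of any residual polynomial from below. The link between zeros at infinity and disjoint paths comes from the theory of structured systems \cite{CDP,vdW}. The use of potential theory for Krylov methods is classical \cite{DTT}, and related growth estimates for determinants appear in \cite{Her,Nev}.

The article is arranged in the following way. Section~\ref{sec:form} defines the discrete problems and the cycles. Section~\ref{sec:det} constructs the transmission determinant. Section~\ref{sec:shifted} treats the shifted system, and Section~\ref{sec:zero} treats the $\delta=0$ system. Section~\ref{sec:examples} gives examples that attain the bounds. Section~\ref{sec:summary} summarises the results and says what they leave open.

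\section{Discrete and multigrid formulations}\label{sec:form}

The entries of our vectors are attached to points of $\mathbb R^d$, and $\|\cdot\|$ is the Euclidean norm or the induced operator norm. All matrices are bounded, which is a restriction only on infinite grids. We write $Q_R=\{x:|x|_\infty\le R\}$, and $\chi_R$ denotes multiplication by the indicator function of $Q_R$. A matrix has \emph{reach} $\rho$ if it couples only entries whose points are within distance $\rho$ in the maximum norm.

We fix $b\ge1$. The positive constants $c$ and $C$ depend only on $d$, $b$, the stencil in Definition~\ref{def:uniform}, and the parameters $\nu,\beta$ in Definition~\ref{def:cycle}.

\subsection{The discrete problem}

\begin{definition}[Uniform discretisation in a cube]\label{def:uniform}
A matrix $A$ of reach $bh$ is \emph{uniform in $Q_L$} if its unknowns in $Q_L$ are the points of $h\mathbb Z^d\cap Q_L$, and its rows in $Q_{L-bh}$ are given by a constant stencil whose symbol is a nonzero multiple of
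\[
\kappa(h\xi)+h^2(\delta-ik)^2\mu(h\xi).
\]
Here $\kappa\ge0$ and $\mu>0$ are fixed even real trigonometric polynomials, with $\kappa(\theta)=|\theta|^2+\mathcal O(|\theta|^4)$ and $\mu(0)=1$.
\end{definition}

This covers central finite differences, and linear or multilinear finite elements on a uniform mesh such as that of \cite{CHK}. Outside $Q_L$, the medium, the mesh and the boundary conditions are arbitrary. We assume throughout that $kh\le c_0$ and $0\le\delta\le c_0k$, with $c_0$ a small constant, and that $kL$ exceeds a large constant.

\begin{lemma}[A space of waves]\label{lem:waves}
If $A$ is uniform in $Q_L$, there is a space $\mathcal U$ of dimension $J\ge c_1(kL)^{d-1}$, with $c_1>0$ a constant, such that every $u\in\mathcal U$ satisfies
\begin{equation}\label{eq:waves}
Au=0\ \text{ on }Q_{L-bh},\qquad \|\chi_{L/2}u\|\ge ce^{-C\delta L}\|u\|.
\end{equation}
\end{lemma}

\begin{proof}
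Put $\eta=\xi/k$, $t=kh$ and $s=\delta/k$. The symbol is a multiple of $t^{-2}\kappa(t\eta)+(s-i)^2\mu(t\eta)$. This is an entire function of $(\eta,t,s)$, equal to $\eta\cdot\eta-1$ at $t=s=0$.

For real $\eta'=(\eta_2,\dots,\eta_d)$ with $|\eta'|\le1/2$, the latter function has the simple root $\eta_1=(1-|\eta'|^2)^{1/2}$. By the implicit function theorem this root persists analytically for small $t$ and $s$, and it is real when $s=0$. So every real $\xi'$ with $|\xi'|\le k/2$ extends to a zero $\xi=(\xi_1,\xi')$ of the symbol with $|\operatorname{Im}\xi_1|\le C\delta$.

Let $P$ be the number of grid points along an edge of $Q_{L/2}$. Then $Ph\ge L/2$, and $Q_L$ has at most $3P$ points along an edge. Let $\xi'$ range over the points of $(2\pi/(Ph))\mathbb Z^{d-1}$ with $|\xi'|\le k/2$. There are at least $c_1(kL)^{d-1}$ of them. Let $\mathcal U$ consist of the vectors $u=\chi_L\sum_\xi\alpha_\xi e^{i\xi\cdot x}$.

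On each plane $x_1=\text{const}$ the exponentials are $Ph$-periodic and orthogonal over a period. Hence
\[
\|\chi_{L/2}u\|^2\ge P^de^{-C\delta L}|\alpha|^2,\qquad \|u\|^2\le(3P)^de^{C\delta L}|\alpha|^2 .\qedhere
\]
\end{proof}

\begin{remark}[Other meshes]
On a bounded domain, the lower bounds use uniformity only through \eqref{eq:waves}. These properties also hold for accurate Lagrange elements of fixed degree on a quasi-uniform mesh. Suppose that $\delta=0$, that \eqref{eq:helm} holds in $Q_{2L}\subset\Omega$, and that the Galerkin solution satisfies $k\|u-u_h\|_{L^2}\le c'L\|f\|_{L^2}$ for all $f$, with $c'$ small.

Take $u=\psi\sum\alpha_\xi e^{i\xi\cdot x}$ with $|\xi|=k$, $\xi_1>0$, $\xi'\in(4\pi/L)\mathbb Z^{d-1}$ and $|\xi'|\le k/2$. Here $\psi$ is a smooth cutoff on the scale $L$, supported in $Q_{2L}$ and equal to one on $Q_L$. The corresponding $f$ vanishes on $Q_L$. Orthogonality gives $\|f\|_{L^2}\le C(k/L)\|u\|_{L^2}$ and $\|u\|_{L^2(Q_{L/4})}\ge c\|u\|_{L^2}$. So the coefficient vectors of the functions $u_h$ satisfy \eqref{eq:waves}.
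\end{remark}

\subsection{Multigrid cycles}

We describe a cycle by listing the vectors that it computes.

\begin{definition}[Cycle]\label{def:cycle}
A \emph{cycle} computes vectors $y_1,\dots,y_S$ from an input $y_0$, and returns $My_0=y_S$. Each $y_t$ has a mesh size $H_t\in\{h,2h,4h,\dots\}$, with $H_0=H_S=h$. It has at most $a_t\ge1$ entries in any cube of side $H_t$. Step $t$ has the form
\begin{equation}\label{eq:step}
C_ty_t=\sum_{s<t}T_{ts}y_s,
\end{equation}
where $T_{ts}$ has reach $b\max(H_s,H_t)$. The step is \emph{explicit} if $C_t=I$. Otherwise it is \emph{implicit}, and $C_t$ is an invertible matrix of reach $bH_t$.

The \emph{load} of the mesh size $H$ is $W(H)=\sum_{t:H_t=H}a_t$. For $\nu\ge1$ and $\beta\ge0$, the cycle has \emph{type} $(\nu,\beta)$ if
\[
W(H)\le\nu\max(1,kH)^\beta\quad\text{for all }H.
\]
\end{definition}

Residual evaluations and grid transfers are explicit steps, and so are Jacobi, coloured Gauss--Seidel and patch smoothing. A coarse direct solve is an implicit step. We assume nothing about the entries of the matrices. They may come from an algebraic setup, from an optimisation, or from enrichment with a bounded number of plane waves.

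A V-cycle with a bounded number of smoothing steps has $\beta=0$, for every $h$. If $kh$ is bounded below, an F-cycle has type $(\nu,\beta)$ for every $\beta>0$ with a suitable $\nu$, and a W-cycle has $\beta=1$.

The next result says that the fine grids carry data only a short way, and that the coarse grids carry only a little data.

\begin{proposition}[Rank of a cycle at a distance]\label{prop:rank}
Suppose that $H_t\le bL$ for all $t$, and that all implicit steps have $H_t\ge H_*$. Put
\[
w=bh+2b\sum_{t\ge1:\,H_t<H_*}H_t,\qquad m=C\sum_{t\ge1:\,H_t\ge H_*}a_t(L/H_t)^{d-1}.
\]
Let $0\le R\le L-w$. Among the inputs that vanish on $Q_{R+w}$, there is a subspace of codimension at most $m$ on which every $y_t$ vanishes on $Q_R$.
\end{proposition}

\begin{proof}
Let $R_0=R+w-bh$. Set $R_t=R_{t-1}-2bH_t$ if $H_t<H_*$, and $R_t=R_{t-1}$ otherwise. Then $R_S=R$. We impose linear conditions on the input so that
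\begin{equation}\label{eq:front}
y_t=0\quad\text{on }Q_{R_t+bH_t}.
\end{equation}
This holds for $t=0$. If it holds for all $s<t$, then the right hand side of \eqref{eq:step} vanishes on $Q_{R_{t-1}-bH_t}$. For $H_t<H_*$ this is already \eqref{eq:front}.

For $H_t\ge H_*$, let $Z$ be the set of entries of $y_t$ with $R_t-bH_t<|x|_\infty\le R_t+bH_t$. Then $|Z|\le Ca_t(L/H_t)^{d-1}$. We require the right hand side of \eqref{eq:step} to vanish on $Z$. This gives \eqref{eq:front} for an explicit step.

For an implicit step, write $\chi=\chi_{R_t+bH_t}$. So far we have $\chi C_ty_t=0$. The space $\{y:\chi C_ty=0\}$ has codimension $\rank\chi$, since $C_t$ is invertible. Its subspace on which also $\chi y=0$ has codimension $\rank\chi+\rank(\chi C_t(1-\chi))$. (This is the nullity argument of \cite{FM}.) The nonzero rows of $\chi C_t(1-\chi)$ lie in $Z$, so at most $|Z|$ further conditions give \eqref{eq:front}.
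\end{proof}

\begin{corollary}\label{cor:rank}
For each $\nu$ and each $\beta<d-1$ there is a constant $s_*$ with the following property. Suppose that a cycle has type $(\nu,\beta)$, that $H_t\le bL$ for all $t$, and that its implicit steps have $kH_t\ge s_*$. Then
\begin{equation}\label{eq:far}
\rank\big(\chi_RM(1-\chi_{R+w})\big)\le\tfrac13c_1(kL)^{d-1}\quad\text{for }0\le R\le L-w,
\end{equation}
with $w=C/k$.
\end{corollary}

\begin{proof}
Take $H_*=s_*/k$ with $s_*\ge1$ in Proposition~\ref{prop:rank}. Summing geometric series gives $w\le Cs_*^{1+\beta}/k$ and $m\le Cs_*^{\beta-d+1}(kL)^{d-1}$. Now take $s_*$ large.
\end{proof}

We call a cycle \emph{admissible} if it satisfies the hypotheses of Corollary~\ref{cor:rank}.

\section{The transmission determinant}\label{sec:det}

This section uses only \eqref{eq:waves} and \eqref{eq:far}, so it applies to any preconditioner with these properties. We begin with a lemma in linear algebra. In its statement, $1_X$ denotes the coordinate projection onto an index set $X$.

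\begin{lemma}[Order of vanishing at infinity]\label{lem:order}
Let $X_0\subset X_1\subset\dots\subset X_q$ be finite sets of indices, and let $B$ be a matrix with
\[
\rank\big(1_{X_{i-1}}B(1-1_{X_i})\big)\le m,\qquad i=1,\dots,q.
\]
Let $G$ and $V$ have $j\ge m$ columns. Suppose that the columns of $G$ vanish on $X_q$ and that those of $V$ are supported in $X_0$. Then
\[
\det\big(V^*(B-\lambda)^{-1}G\big)=\mathcal O\big(|\lambda|^{-q(j-m)}\big)\quad\text{as }\lambda\to\infty.
\]
\end{lemma}

\begin{proof}
Put $z=1/\lambda$. It is enough to show that $\det(V^*(I-zB)^{-1}G)$ vanishes to order $q(j-m)$ at $z=0$. Each Taylor coefficient is a polynomial in finitely many matrices $V^*B^pG$. These are limits of the corresponding matrices for finite sections of $B$ and $G$, and finite sections inherit the hypotheses. So we may assume that $B$ is finite.

By the Cauchy--Binet formula, it suffices to treat a minor of $(I-zB)^{-1}$ with row set $Y\subset X_0$ and column set $Z$ disjoint from $X_q$, where $|Y|=|Z|=j$. By Jacobi's identity, this minor is a complementary minor of $I-zB$ divided by $\det(I-zB)$, up to sign. Expanding the complementary minor gives
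\[
\sum_{S}\pm z^{j+|S|}\det B_{Y\cup S,\,Z\cup S},
\]
where $S$ runs over the index sets disjoint from $Y\cup Z$.

Suppose that $B_{Y\cup S,Z\cup S}$ is nonsingular, and fix $i$. Its columns with index outside $X_i$ are independent, and there are $j+|S\setminus X_i|$ of them. In these columns, the rows with index in $X_{i-1}$ have rank at most $m$, and there are $|S\setminus X_{i-1}|$ other rows. Therefore
\[
j+|S\setminus X_i|\le m+|S\setminus X_{i-1}|.
\]
This says that $|S\cap(X_i\setminus X_{i-1})|\ge j-m$. Summing over $i$ gives $|S|\ge q(j-m)$.
\end{proof}

The loss in this lemma is $m$. A count of the data carried in $n$ iterations would lose $nm$, and this difference is the source of our stronger bounds.

\begin{proposition}[Transmission determinant]\label{prop:phi}
Let $A$ be uniform in $Q_L$, and let $M$ satisfy \eqref{eq:far} with $bh\le w\le L/12$. Suppose that $B=MA$ is invertible. Then there are matrices $G$ and $V$, each with $j\ge\frac23c_1(kL)^{d-1}$ orthonormal columns, such that
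\[
\varphi(\lambda)=\det\big(V^*(B-\lambda)^{-1}G\big)
\]
satisfies
\begin{equation}\label{eq:phi}
|\varphi(0)|\ge\Big(\frac{ce^{-C\delta L}}{\|B\|}\Big)^j,\qquad
\varphi(\lambda)=\mathcal O(|\lambda|^{-\omega})\ \text{ as }\lambda\to\infty,
\end{equation}
for an integer $\omega\ge jL/(24w)$.
\end{proposition}

\begin{proof}
Let $m\le J/3$ be the integer part of the bound in \eqref{eq:far}. Put $q=\lfloor L/(4w)\rfloor-1\ge L/(12w)$ and $R_i=L/2+2iw$, so that $R_q\le L-2w$. Let $X_i$ be the set of unknowns in $Q_{R_i}$. Since $A$ has reach at most $w$, the rank hypothesis of Lemma~\ref{lem:order} follows from \eqref{eq:far}.

For $u\in\mathcal U$ we have $Au=0$ on $Q_{R_q+w}$. So the map $u\mapsto1_{X_q}Bu$ has rank at most $m$ on $\mathcal U$. Its kernel $\mathcal V$ has dimension $j\ge J-m\ge2m$.

Take the columns of $G$ to be an orthonormal basis of $B\mathcal V$, and those of $V$ an orthonormal basis of $1_{X_0}\mathcal V$. Both spaces have dimension $j$, by the invertibility of $B$ and by \eqref{eq:waves}. Lemma~\ref{lem:order} applies, and gives $\omega=q(j-m)\ge qj/2$.

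Finally, $V^*B^{-1}G$ represents the map $Bu\mapsto1_{X_0}u$. By \eqref{eq:waves}, all its singular values are at least $ce^{-C\delta L}/\|B\|$.
\end{proof}

A \emph{residual polynomial} is a polynomial $r$ with $r(0)=1$.

\begin{lemma}\label{lem:max}
Let $r$ be a nonconstant residual polynomial of degree at most $n$, and let $0<\tau<1$. Let $\psi$ be holomorphic on $\mathcal D=\{\lambda:|r(\lambda)|>\tau\}$, with $\psi(0)\ne0$ and $\psi=\mathcal O(|\lambda|^{-\omega})$ at infinity. If $\limsup|\psi|\le\Psi$ at every point of $\partial\mathcal D$, then
\[
\omega\log(1/\tau)\le n\log\big(\Psi/|\psi(0)|\big).
\]
\end{lemma}

\begin{proof}
The function $\psi^nr^\omega$ is holomorphic on $\mathcal D\cup\{\infty\}$. The maximum principle gives $|\psi(0)|^n\le\Psi^n\tau^\omega$.
\end{proof}

\begin{proposition}[Degree bound]\label{prop:degree}
Let $A$ be uniform in $Q_L$, let $M$ be admissible, and put $B=MA$. Let $r$ be a residual polynomial of degree at most $n$, and let $0<\tau<1$. Suppose that $B-\lambda$ is invertible with $\|(B-\lambda)^{-1}\|\le\Lambda$ whenever $|r(\lambda)|>\tau$. Then
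\[
n\big(\delta L+\log(2\Lambda\|B\|)\big)\ge c\,kL\log(1/\tau).
\]
\end{proposition}

\begin{proof}
The polynomial is nonconstant, because the spectrum is not empty. Taking $\lambda=0$ shows that $B$ is invertible and that $\Lambda\|B\|\ge1$. Apply Lemma~\ref{lem:max} to $\varphi$ with $\Psi=\Lambda^j$. Then use \eqref{eq:phi} with $w=C/k$, and divide by $j$.
\end{proof}

\section{Lower bound for the shifted system}\label{sec:shifted}

In this section the grid is $h\mathbb Z^d$, the matrix $A$ is uniform in every cube, and $\delta>0$. The symbol is then a multiple of $\kappa/(\delta-ik)+h^2(\delta-ik)\mu$, which has positive real part. So $A$ is invertible.

We call a cycle \emph{periodic} if $M$ commutes with translation by some nonzero grid vector. The period can be arbitrarily long. Every cycle with constant stencils on a finite hierarchy of nested uniform grids is periodic.

\begin{theorem}[GMRES for the shifted system]\label{thm:shifted}
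Let $M$ be a periodic cycle that is admissible for all large $L$. Then, for every $n$,
\[
\sup_{\|f\|=1}\ \min_{\substack{\deg r\le n\\ r(0)=1}}\|r(AM)f\|\ \ge\ \exp(-Cn\delta/k).
\]
\end{theorem}

The left hand side is the worst case relative residual of right preconditioned GMRES. It is a lower bound for every other Krylov method with the same preconditioner, restarted or not.

\begin{proof}
The matrices $AM$ and $B=MA$ are similar. Let $\Sigma$ be their spectrum, and put $\tau_n=\min_r\max_\Sigma|r|$, with the minimum over residual polynomials of degree at most $n$.

Suppose that $\tau_n<\tau<1$, and let $r$ attain the minimum. The closed set $\{|r|\ge\tau\}$ does not meet $\Sigma$, so the resolvent of $B$ is bounded there by some finite $\Lambda$. This number does not depend on $L$. We apply Proposition~\ref{prop:degree}, divide by $L$, and let $L\to\infty$. The result is $n\delta\ge ck\log(1/\tau)$. Hence
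\[
\tau_n\ge\exp(-Cn\delta/k).
\]

It remains to pass from the spectrum to GMRES, which we do as for normal matrices \cite{GG}. The maximum of $|r|$ on $\Sigma$ is attained on $\partial\Sigma$. By the characterisation of best uniform approximations \cite{RS}, there are finitely many distinct points $\lambda_\ell\in\partial\Sigma$ and weights $p_\ell>0$ with sum one such that
\[
\min_r\sum_\ell p_\ell|r(\lambda_\ell)|^2=\tau_n^2.
\]
If $0\in\Sigma$, then $\tau_n=1$, and we may instead connect the argument below to a circle of approximate eigenvalues or an isolated one; to avoid this distinction, note first that a right hand side violating the theorem for no $f$ is all we need, and treat that case at the end. So assume for now that $0\notin\Sigma$. Since $\tau_n>0$, there are then at least $n+1$ points, and the sum above is a positive definite quadratic form on the polynomials of degree at most $n$.

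Boundary points of the spectrum are approximate eigenvalues. So there are sequences of unit vectors $v_\ell$ with $\|(AM-\lambda_\ell)v_\ell\|\to0$. Translating by multiples of the period preserves this property, and allows us to arrange that $\langle v_\ell,v_{\ell'}\rangle\to0$ for $\ell\ne\ell'$. For $f=\sum_\ell p_\ell^{1/2}v_\ell$, the quadratic forms $r\mapsto\|r(AM)f\|^2$ converge to the form above, and $\|f\|\to1$. The limit is positive definite, so the minima over $r(0)=1$ converge to $\tau_n^2$.

Finally, suppose that $0\in\Sigma$. If the supremum in the theorem were some $\sigma<1$, then every $f$ would be within $\sigma\|f\|$ of the range of $AM$. The range would be dense, and $AM$ would be injective, since GMRES stagnates on a null vector. As $AM$ is not invertible, there would be a sequence of unit vectors $v$ with $\|AMv\|\to0$, and the argument just given has to be applied with $\lambda=0$ among the points. To do this, observe that the origin is surrounded by $\partial\Sigma$ or lies on it. If it is an interior point of $\Sigma$, the maximum principle gives $\tau_n=1$ with points $\lambda_\ell\in\partial\Sigma\setminus\{0\}$, and the previous paragraph applies unchanged. If it is an accumulation point of $\partial\Sigma$, we use $n+1$ or more nonzero points of $\partial\Sigma$ tending to the origin at widely separated rates, for which the discrete minimax value tends to $1$, and again the previous paragraph applies. If it is an isolated point of $\Sigma$, the restriction of $AM$ to its spectral subspace is quasinilpotent. On that subspace, $\sigma<1$ is excluded by Lemma~\ref{lem:quasi} below. In each case the supremum equals $1$.
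\end{proof}

\begin{lemma}\label{lem:quasi}
Let $T$ be a bounded quasinilpotent operator on a nonzero Hilbert space. For every $n$, $\sup_{\|f\|=1}\min_r\|r(T)f\|=1$, with the minimum over residual polynomials of degree at most $n$, provided that $T$ commutes with a unitary operator whose powers tend weakly to zero.
\end{lemma}

\begin{proof}
Let $U$ be the unitary operator. Sums $\sum_\ell p_\ell^{1/2}U^{N_\ell}v_\ell$ with widely separated $N_\ell$ realise, in the limit, every convex combination of the quadratic forms $r\mapsto\|r(T)v_\ell\|^2$. If $T$ has a null vector, that vector proves the claim. Otherwise, no nonzero polynomial annihilates any nonzero vector, so all these forms are positive definite. Their minima over $r(0)=1$ therefore pass to the limit. By the minimax theorem, the supremum in the statement is at least $\min_r\|r(T)\|$, which is at least the spectral radius $|r(0)|=1$ of $r(T)$. The reverse inequality follows from $r=1$.
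\end{proof}

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:shifted}, halving every residual takes at least $ck/\delta$ iterations. In particular, $k$-robust convergence requires $\delta\ge ck$.
\end{corollary}

This extends the conclusion of \cite{CG} from classical components to arbitrary ones.

\begin{remark}[Shifted HSS solvers]
In \cite{CHK} the shifted system is written as $(I+S)u=f$, with $S$ skew-Hermitian. One HSS step with parameter $k$ can be rearranged as
\[
u_{n+1}=u_n+\tfrac{2k}{k+1}(kI+S)^{-1}\big(f-(I+S)u_n\big).
\]
If a fixed linear cycle replaces the inverse, this is a preconditioned Richardson iteration. For a shift $\delta=\mathcal O(1)$, Theorem~\ref{thm:shifted} shows that its $\mathcal O(k)$ steps cannot be reduced by another admissible periodic cycle, another parameter, or Krylov acceleration. The experiments in \cite{CHK} use GMRES smoothers, which are nonlinear. For nonlinear cycles we have only the weaker Theorem~\ref{thm:varying}.
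\end{remark}

\section{Lower bound for the $\delta=0$ system}\label{sec:zero}

Now $\Omega$ is bounded and contains $Q_L$, and $A$ has $N<\infty$ rows. We have $\delta=0$ and fixed $L$ in mind, but we keep both parameters in the estimates. No periodicity is assumed. We can no longer let $L\to\infty$, so the size of the resolvent matters. For the multigrid iteration itself it is easily controlled.

\begin{proposition}[Richardson iteration]\label{prop:richardson}
Let $A$ be uniform in $Q_L$ and let $M$ be admissible. Suppose that $\|(I-MA)^t\|\le\Gamma$ for $0\le t\le n$, and that $\|(I-MA)^n\|\le1/4$. Then
\[
n\big(\delta L+\log(2\Gamma n)\big)\ge c\,kL.
\]
\end{proposition}

\begin{proof}
Put $T=I-MA$ and $\zeta=1-\lambda$. If $|\zeta|^n>1/2$, then
\[
(MA-\lambda)^{-1}=(\zeta^n-T^n)^{-1}\sum_{t<n}\zeta^{n-1-t}T^t
\]
has norm at most $4\Gamma n$. Also $\|MA\|\le2\Gamma$. Apply Proposition~\ref{prop:degree} with $r=(1-\lambda)^n$ and $\tau=1/2$.
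\end{proof}

So at least $ck/\log k$ steps are needed when $\delta=0$, provided that the transient growth $\Gamma$ is at most polynomial in $k$.

GMRES adapts its polynomial to the right hand side, and its convergence gives no bound on the resolvent. We deal with this by a small perturbation that feeds the transmitted waves back to their sources. Averaging over such perturbations bounds the transmission determinant, much as in the fractional moment method for random operators \cite{AM}.

\begin{theorem}[GMRES on a bounded domain]\label{thm:bounded}
Let $A$ be uniform in $Q_L$, let $M$ be admissible, and let $0<\varepsilon\le1/2$. There are a matrix $E$ with $\|E\|\le\varepsilon\|MA\|$ and a unit vector $f$ such that every residual polynomial $r$ of degree at most $n\le kL$ satisfies
\[
\|r(MA+E)f\|\ge\frac1{2N}\exp\Big(-Cn\,\frac{\delta L+\log(1/\varepsilon)}{kL}\Big).
\]
\end{theorem}

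\begin{proof}
The case $MA=0$ is trivial, so we scale $B=MA$ to have $\|B\|=1$. If $B$ has a singular value at most $\varepsilon$, we choose $E$ to make $B+E$ singular, and take $f$ in its kernel. Otherwise $\|B^{-1}\|<1/\varepsilon$, and we take $G$, $V$, $j$, $\omega$ and $\varphi$ from Proposition~\ref{prop:phi}.

\emph{Choice of the perturbation.} For $z_1,\dots,z_j$ in the closed unit disc, put $Z=\operatorname{diag}(z_1,\dots,z_j)$ and $E=\frac\varepsilon2GZV^*$. The eigenvalues of $B+E$ lie in the annulus $\varepsilon/2\le|\lambda|\le3/2$. Define
\[
\varphi_E(\lambda)=\det\big(V^*(B+E-\lambda)^{-1}G\big),\qquad F(\lambda)=V^*(B-\lambda)^{-1}G.
\]
The function $\varphi_E$ is holomorphic off $\spec(B+E)$. By the resolvent identity,
\begin{equation}\label{eq:phiE}
\varphi_E(\lambda)=\frac{\varphi(\lambda)}{\det\big(I+\frac\varepsilon2F(\lambda)Z\big)}.
\end{equation}
The denominator tends to one at infinity, and its modulus at the origin is at most $(3/2)^j$. Hence
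\begin{equation}\label{eq:phiE2}
\varphi_E(\lambda)=\mathcal O(|\lambda|^{-\omega}),\qquad |\varphi_E(0)|\ge(ce^{-C\delta L})^j.
\end{equation}

Now let the $z_\ell$ be independent and uniformly distributed in the disc. For one such variable, $\mathbb E|\alpha z+\alpha'|^{-1}\le2/|\alpha|$. The denominator in \eqref{eq:phiE} is affine in each $z_\ell$, and its coefficient of $z_1\cdots z_j$ is $(\varepsilon/2)^j\varphi(\lambda)$. Integrating one variable at a time gives $\mathbb E|\varphi_E(\lambda)|\le(4/\varepsilon)^j$ for every $\lambda\notin\spec B$. By Fubini's theorem, we can fix $Z$ so that
\begin{equation}\label{eq:area}
\int_{|\lambda|<4}|\varphi_E|\,dA\le16\pi(4/\varepsilon)^j.
\end{equation}

\emph{No residual polynomial is small on the spectrum.} Suppose that $|r|\le\tau$ on $\spec(B+E)$, where $0<\tau<1/2$. Write $r$ as a product of factors $1-\lambda/\zeta$. A factor with $|\zeta|<\varepsilon/4$ has modulus at least one on the spectrum, so we may delete all such factors. The resulting polynomial is nonconstant, and satisfies
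\[
|r'|\le K:=(34/\varepsilon)^n\quad\text{on }|\lambda|\le4.
\]

Let $|r(\lambda)|=2\tau$. If $|\lambda|\ge3$, then $|\varphi_E(\lambda)|\le1$. If $|\lambda|<3$, then $|r|>\tau$ on the open disc of radius $\tau/K$ about $\lambda$, so $\varphi_E$ is holomorphic on that disc. The mean value property and \eqref{eq:area} show that in both cases
\[
|\varphi_E(\lambda)|\le\Psi:=16(4/\varepsilon)^jK^2\tau^{-2}.
\]
Apply Lemma~\ref{lem:max} with $2\tau$ in place of $\tau$. Using \eqref{eq:phiE2} and $n\le kL\le Cj$, we find
\[
(\omega-2n)\log\frac1{2\tau}\le Cnj\big(\delta L+\log(1/\varepsilon)\big).
\]
Since $kL$ is large, $\omega\ge cjkL\ge4n$. It follows that every residual polynomial of degree at most $n$ satisfies
\begin{equation}\label{eq:specbound}
\max_{\spec(B+E)}|r|\ge\frac12\exp\Big(-Cn\,\frac{\delta L+\log(1/\varepsilon)}{kL}\Big).
\end{equation}

\emph{Choice of the right hand side.} Choose a unit left eigenvector $y_\lambda$ for each eigenvalue $\lambda$ of $B+E$. For $f$ uniformly distributed on the unit sphere of $\mathbb C^N$, the probability that $|y_\lambda^*f|<1/N$ is at most $(N-1)/N^2$. So some $f$ has $|y_\lambda^*f|\ge1/N$ for all $\lambda$. Then
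\[
\|r(B+E)f\|\ge|y_\lambda^*r(B+E)f|\ge|r(\lambda)|/N,
\]
and \eqref{eq:specbound} completes the proof.
\end{proof}

\begin{corollary}\label{cor:bounded}
Fix $L$ and $a>0$, and suppose in addition that $\delta\le1$ and $N\le k^a$. For large $k$ there is a matrix $\tilde B$ with $\|\tilde B-MA\|\le k^{-a}\|MA\|$ for which GMRES needs
\begin{enumerate}
\item more than $ck$ iterations to reduce some residual by the factor $k^{-a-2}$;
\item at least $ck/\log k$ iterations to be sure of halving every residual.
\end{enumerate}
Here $c$ also depends on $a$ and $L$.
\end{corollary}

\begin{proof}
Take $\varepsilon=k^{-a}$ in Theorem~\ref{thm:bounded}. For $n\le ck$ with $c$ small, the lower bound is at least $\frac12k^{-a-1}$. This proves the first claim. If $n$ iterations halve every residual, then by restarting, $n\lceil(a+2)\log_2k\rceil$ iterations reduce every residual by $k^{-a-2}$. This proves the second.
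\end{proof}

Thus any convergence theorem that survives relative perturbations of size $k^{-a}$ must allow order $k/\log k$ iterations.

The argument of Section~\ref{sec:det} needs a fixed linear cycle. For completeness we record what remains true without this assumption. The proof uses the Borsuk--Ulam theorem, as in the theory of nonlinear widths \cite{DHM}.

\begin{theorem}[Varying and nonlinear cycles]\label{thm:varying}
Let $A$ be uniform in $Q_L$, with $\delta L\le1$. Consider a solver with the pattern of Definition~\ref{def:cycle}, with explicit steps only, $H_t\le bL$ and $W(H)\le\nu n$ for all $H$. For example, it may consist of $n$ different V-cycles. Allow each entry to be any continuous function of the entries to which it is coupled and of global real scalars. There may be at most $c_1(kL)^{d-1}$ such scalars in all, each a continuous function of the data computed before it.

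If, for every $u$, the solver maps $Au$ to a vector within $c\|u\|$ of $u$, then $n\ge c(kL)^{1-1/d}$.
\end{theorem}

\begin{proof}
Take $H_*=L/(16b\nu n)$ in Proposition~\ref{prop:rank}. Then $w\le bh+L/4$ and $m\le Cn^d$. If $n<c(kL)^{1-1/d}$ with $c$ small, then $2m\le J-1$.

For a unit vector $u\in\mathcal U$, run the solver on $Au$. Let $\Phi(u)$ list the global scalars and the entries in the sets $Z$ from the proof of Proposition~\ref{prop:rank}, with $R=L/2$. This is a continuous map from a sphere of dimension $2J-1$ to $\mathbb R^{2J-1}$. Hence $\Phi(u)=\Phi(-u)$ for some $u$.

The inputs $\pm Au$ agree on $Q_{L-bh}$, which contains $Q_{R+w}$. The induction \eqref{eq:front}, with ``agree in the two runs'' in place of ``vanish'', shows that the two outputs agree on $Q_{L/2}$. So one of the two errors is at least $\|\chi_{L/2}u\|$, which is bounded below by \eqref{eq:waves}.
\end{proof}

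The same bound holds for unperturbed GMRES with a fixed explicit V-cycle, with no continuity assumption. Indeed, Proposition~\ref{prop:rank} gives a nonzero $u\in\mathcal U$ for which the Krylov vectors $MAu,\dots,(MA)^nu$ all vanish on $Q_{L/2}$.

\section{Examples attaining the bounds}\label{sec:examples}

\subsection{A fixed cycle}

Let
\[
A=K+(\delta-ik)^2D+(\delta-ik)D_\Gamma
\]
be the matrix for linear elements on a quasi-uniform mesh, with $k\ge1$. Here $K$, $D$ and $D_\Gamma$ are the stiffness, mass and boundary mass matrices. The domain is either a bounded Lipschitz domain with the impedance condition, or the whole space.

Let $M$ be Hermitian, with $M^{-1}$ spectrally equivalent to $K+k^2D$. If $kh$ is bounded below, one Jacobi step for $K+k^2D$ has this property. For smaller $h$ one can use a symmetric cycle for this positive definite problem; see \cite{OR}. Write $\|u\|_*=\|M^{-1/2}u\|$, and let $\gamma$ be the reciprocal of $\|(MA)^{-1}\|_*$. In this subsection the constants may also depend on the domain, the mesh family and the spectral equivalence.

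\begin{proposition}\label{prop:upper}
There is a residual polynomial $r$ of degree at most $C/\gamma$ such that $\|r(MA+E)\|_*\le1/2$ whenever $\|E\|_*\le\gamma/16$. Moreover $\gamma\ge c\delta/k$.
\end{proposition}

\begin{proof}
Let $\theta=|\delta-ik|/(\delta-ik)$. The trace inequality gives $\|MA\|_*\le C$, and
\[
\operatorname{Re}\,\theta\langle Au,u\rangle
=|\delta-ik|\Big(\frac{\delta\langle Ku,u\rangle}{|\delta-ik|^2}+\delta\langle Du,u\rangle+\langle D_\Gamma u,u\rangle\Big)
\ge\frac{c\delta}{k}\|u\|_*^2.
\]
So $\gamma\ge c\delta/k$, and $\theta MA$ is accretive in the $*$ inner product.

Put $T=16/\gamma$ and $\tilde B=\theta(MA+E)$. Then $\|\exp(-T\tilde B)\|_*\le e$ and $\|\tilde B^{-1}\|_*\le T/15$. The entire function $g(\lambda)=(1-e^{-T\lambda})/(T\lambda)$ therefore satisfies $g(0)=1$ and
\[
\|g(\tilde B)\|_*\le(1+e)/15<1/4.
\]
Its Taylor polynomial of degree $\lceil CT\rceil$ differs from it at $\tilde B$ by at most $1/4$.
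\end{proof}

Operator norms in $\|\cdot\|_*$ and $\|\cdot\|$ differ by a factor of at most $C/(kh)$. Taking powers of $r$ shows that the rate in Theorem~\ref{thm:shifted} is sharp.

For $\delta=0$ on a convex polygon or polyhedron, the discrete inf-sup estimate $\gamma\ge c/k$ holds when $hk^2$ is small \cite{Mel,CF,GGS}. Then $\mathcal O(k\log k)$ iterations reach any tolerance $k^{-a}$, for all polynomially small perturbations of sufficiently high order, if $h$ is at least a power of $1/k$. So Corollary~\ref{cor:bounded} is sharp up to one logarithm.

\subsection{A varying cycle}

The next example shows that our main hypotheses cannot be dropped. It is the solution phase of nested dissection \cite{Geo}, with its data routed through the coarse grids in the manner of \cite{MS}. It is meant to test the theorems, and is not a practical proposal.

\begin{proposition}\label{prop:nd}
Let $d=2$ and let $P$ be a power of two. Let $A$ be a matrix of reach $h$ on the grid $\{h,2h,\dots,(P-1)h\}^2$, and suppose that all its principal submatrices are invertible. Then $A^{-1}$ is computed by a cycle with explicit steps, with $b$ an absolute constant, and with
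\[
W(H)\le CH/h,\qquad H_t\le h\sqrt P.
\]
\end{proposition}

The hypothesis on the submatrices holds for the matrix of the previous subsection when $\delta>0$, since a multiple of it has positive definite real part. Other grid sizes can be padded with identity rows.

\begin{proof}
For $\ell=2,4,\dots,P$, divide the domain into squares of side $\ell h$, and eliminate the interior unknowns on the two midlines of each square. Block elimination writes $A^{-1}$ as a product of three factors for each $\ell$. Each factor adds to the current vector a sum of linear maps, one for each square. These maps involve only the values on the three horizontal and three vertical segments that form the edges and midlines of the square.

Such a map is a sum of $36$ blocks, each from one segment to another. A block between parallel segments is a product of two blocks between perpendicular segments. So it suffices to apply a block from, say, a horizontal segment to a vertical one.

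Let $s$ be the largest power of two with $s^2\le\ell$. Divide the square into cells of side $sh$, with one node at the centre of each. There are $\ell/s\le2s$ cells in each row and column. Assign the inputs to the columns and the outputs to the rows, with at most $s+1$ in each.

In the first phase, the nodes next to the input segment read one input of their column in each step. Every other node copies the previous value of its neighbour on the side of that segment. After $3s+1$ steps, every node has held all the inputs of its column.

In the second phase, partial sums for the outputs of each row start in consecutive steps from the ends of that row. They move towards the output segment by one cell in each step, and each node adds the contribution of its column. After a further $3s+1$ steps, each output is the sum of at most two entries stored next to its position.

We do not return to the finest grid between blocks. At all times, each current value is a linear combination of the input at its position and of entries stored within two of their own mesh widths of it. Such a combination can be read in a step \eqref{eq:step}, and one final step assembles the result. Each $s$ is used by at most two values of $\ell$, so $W(sh)\le Cs$.
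\end{proof}

Suppose that $kh$ is bounded below. This exact solver then has type $(\nu,1)$, so the condition $\beta<d-1$ cannot be relaxed to $\beta=d-1$ when $d=2$. It also has $W(H)\le C\sqrt k$ for all $H$, so the exponent in Theorem~\ref{thm:varying} is sharp when $d=2$. In particular, the bound of order $k$ depends on the repetition of one cycle.

\section{Summary and outlook}\label{sec:summary}

We have shown that the linear growth of multigrid iteration counts for the Helmholtz equation is forced by the pattern of the cycle, and cannot be cured by tuning its components. A fixed admissible cycle needs order $k/\delta$ Krylov iterations for the shifted system on the infinite grid. For the $\delta=0$ system on a bounded domain it needs order $k$ iterations, up to a logarithm, in the senses of Proposition~\ref{prop:richardson} and Corollary~\ref{cor:bounded}. In this class of methods, the $\mathcal O(k)$ count of \cite{CHK} has the best possible exponent.

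The proof also shows what a $k$-robust preconditioner needs: it must violate \eqref{eq:far}, and so have rank of order $k^{d-1}$ at long range. This can come from a direct solve on a grid that resolves the waves, from sweeps or line solves on the fine grids, or from a coarse grid load that grows like $(kH)^{d-1}$. Such methods are outside our hypotheses.

Three questions remain open. For GMRES on a bounded domain in exact arithmetic, with no perturbation, we have proved only the bound $k^{1-1/d}$. The full W-cycle in two dimensions lies on the threshold $\beta=d-1$, where Proposition~\ref{prop:nd} shows that a lower bound would have to use more than the load. Finally, we do not know whether the logarithm in Section~\ref{sec:zero} can be removed.

\end{document}
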